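\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator*{\tcof}{tcof}
\DeclareMathOperator*{\tfib}{tfib}

\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
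\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Odd Segal conditions and Green's formula\\ for arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Green's formula makes the Hall algebra of a hereditary category into a twisted bialgebra, and it fails in higher homological dimension. We show that it is the three-dimensional member of a family of identities indexed by the odd dimensions, and that in each odd dimension $\geq5$ such an identity holds for \emph{every} finite-dimensional algebra over a finite field. To any ring we attach a simplicial space of $k$-dimensional Waldhausen diagrams of perfect complexes, and we prove that it is lower $(2k-1)$-Segal for $k\geq3$. For finite-dimensional algebras we deduce that its Hall numbers satisfy the $(2k+1)$-gon equation, twisted by the Euler form and normalized by an explicit $q$-product. We also show that every $t$-structure gives an upper $(2k-1)$-Segal space for each $k\geq2$. For an abelian category of homological dimension $h$ the resulting Green formula is unobstructed exactly when $h+k\leq3$.
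\end{abstract}

\tableofcontents

\section{Introduction}

The $d$-Segal conditions of Dyckerhoff and Kapranov \cite{DK} are interpreted by Gal and Gal \cite{GG} as the invertibility of higher associators. Let $K_u$ and $K_l$ be the upper and lower triangulations of the $d$-dimensional cyclic polytope with $d+2$ vertices. The $d$-dimensional associator of a simplicial object $S$ is invertible when both legs of the correspondence
\begin{equation}\label{eq:assoc}
S(K_u)\longleftarrow S_{d+1}\longrightarrow S(K_l)
\end{equation}
are equivalences. For $d=2$ and the Waldhausen construction, counting points on the two sides gives the associativity of the Hall algebra. The basic examples for $d>2$ are the $k$-dimensional Waldhausen constructions, which are $2k$-Segal \cite{Pog,DJW}. One would like to know what they contribute to the theory of Hall algebras.

Besides associativity, that theory rests on a second identity. Green's formula \cite{Green} says that the Hall algebra of a hereditary category is a twisted bialgebra. This is the source of the coproduct of quantum groups, and fitting it into a system of higher coherences is a stated goal of \cite{GGK}. Unlike associativity, Green's formula is confined to homological dimension one. Ringel observed that it forces a module category to be hereditary (see \cite[\S2]{XX}).

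In this article we study \eqref{eq:assoc} for the $k$-dimensional Waldhausen construction in the odd dimension $d=2k-1$. Here the associator is not invertible, but we can compute the fibers of both legs. For $k=2$ the computation gives Green's formula. For $k\geq3$ it gives a formula of the same shape which needs no homological hypothesis.

Let $\Lambda$ be a ring. Label the vertices of a simplex by integers. We consider the Waldhausen diagrams in which the object on the $k$-simplex $t_0<\dots<t_k$ can be represented by a complex of finitely generated projectives in the degrees $i$ with
\[
k-(t_1+\dots+t_k)\ \leq\ i\ \leq\ -(t_0+\dots+t_{k-1}).
\]
These diagrams form a simplicial space $\X^k(\Lambda)$. Fix $2k+1$ distinct labels. The triangulations $K_u$ and $K_l$ have $k$ and $k+1$ maximal simplices. For a diagram $b$ on their common boundary, let $X(K_u)_b$ and $X(K_l)_b$ be the spaces of its extensions to them. Our main result is the following.

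\begin{MainTheorem}
Let $k\geq3$. For every ring $\Lambda$ the simplicial space $\X^k(\Lambda)$ is lower $(2k-1)$-Segal. If $\Lambda$ is a finite-dimensional $\FF_q$-algebra, then for every $b$
\[
|X(K_u)_b|=\Bigl(\Pi(z)\int_{X(K_l)_b}z^{\eta}\,q^{(-1)^k\chi(M,N)}\Bigr)\Big|_{z=1},
\]
and the expression in parentheses is a Laurent polynomial in $z$.
\end{MainTheorem}

This is contained in Theorems \ref{thm:Segal} and \ref{thm:Green}, which also cover dg algebras. Here $\chi$ is the Euler form, and $M,N$ are two objects built from the diagram, the analogues of the two corner objects in Green's formula. The exponent $\eta$ is the class $\pm[M]\in K_0(\Lambda)$. Finally $\Pi(z)=\prod_i\prod_{j\geq0}(1-z_iq_i^{-j})$, where the $q_i$ are the orders of the endomorphism fields of the simple modules. Written in terms of Hall numbers, the formula is a $(2k+1)$-gon equation, the algebraic form of the Pachner move which replaces $k$ simplices by $k+1$.

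The bounds on the degrees come from the weight structure on perfect complexes. Using a $t$-structure in its place gives a complementary result (Theorem \ref{thm:t}).

\begin{MainTheorem}
For every $t$-structure on a stable $\infty$-category $\D$ and every $k\geq2$, the $k$-dimensional Waldhausen construction of $\D^{[0,k-2]}$ is upper $(2k-1)$-Segal. If $\D=D^b(\A)$ with $\A\neq0$, its lower Segal maps are surjective iff $\hd\A+k\leq3$. In that case, for finitary $\FF_q$-linear $\A$,
\[
|X(K_u)_b|=\int_{X(K_l)_b}q^{-\chi(N,M)}.
\]
For $k=2$ this contains Green's formula.
\end{MainTheorem}

Both theorems come from one statement about torsion pairs (Theorem \ref{thm:fibers}). The fiber of the upper leg of \eqref{eq:assoc} is the space of torsion decompositions of a single object. The fiber of the lower leg is either $\Map(N,M[1])$ or empty, according to an obstruction in $\Hom(N,M[2])$. For a $t$-structure the decomposition is unique, and the obstruction gets worse as $k$ grows. For a weight structure the obstruction disappears as $k$ grows, and the decompositions can be counted.

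\begin{Remark}
The main theorem does not put a bialgebra structure on the usual Hall algebra of a non-hereditary algebra. It says that the restriction on homological dimension belongs to dimension three, and is absent from dimension five on. The cost is the labels on the vertices and the factor $\Pi(z)$, which is needed because the sum on the right is infinite. We treat only the Pachner move given by the cyclic polytope, and we make no claim about invariants of manifolds.
\end{Remark}

The closest earlier work is Poguntke's theorem that the $k$-dimensional construction of an abelian category is $2k$-Segal \cite{Pog}, and its stable version \cite{DJW}. For $k=2$ and an abelian category our two fiber computations are the comparison of ``crosses'' and ``frames'' in the usual proof of Green's formula, and we claim no novelty for this case. See \cite{Dy1}, and compare \cite[\S5]{Pog}. For non-hereditary algebras one has a formula in which the summation is restricted by the vanishing of a class in $\Ext^2$ \cite[Theorem 2.6]{XX}, and a lax bialgebra in correspondences \cite{Pen}. Polygon equations are defined in \cite{DMH}. Solutions of the higher odd ones have been obtained from linear algebra \cite{Kor} and from commutative and cocommutative Hopf algebras \cite{MM}.

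Several of our tools are borrowed. The adjunctions between faces and degeneracies are exploited in \cite{Dy2}. The interval objects of \S\ref{sec:intervals} are modelled on the products of arcs in \cite{DJL}. The obstruction is a higher version of Grothendieck's obstruction for \emph{extensions panach\'ees} \cite[IX.9.3]{SGA7}. We count with homotopy cardinality as in \cite{Toen}, and dividing by the contribution of contractible complexes is in the spirit of \cite{Bri}.

\subsection{Notations and technical remarks}

Throughout, $k\geq2$ and $\D$ is a stable $\infty$-category, with cohomological indexing. We write $\map$ for mapping spectra, $\Map$ for mapping spaces and $\Hom=\pi_0\Map$. The maximal subgroupoid of $\mathcal C$ is $\mathcal C^\simeq$. Total cofibers and total fibers are denoted by $\tcof$ and $\tfib$. For an $m$-cube $\tcof\simeq\tfib[m]$. The letter $T$ denotes a finite nonempty ordered set, and $v^-,v^+$ are the neighbours of $v$ in $T$.

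A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all finite. If the components of $Z$ are $\pi$-finite and $f\geq0$ is a function on $\pi_0Z$, we put
\[
\int_Zf=\sum_{p\in\pi_0Z}f(p)\prod_{i\geq1}|\pi_i(Z,p)|^{(-1)^i},\qquad |Z|=\int_Z1 .
\]
By the long exact sequence of homotopy groups, such integrals can be computed by first integrating over the fibers of a map. Series in $z$ are integrated coefficientwise. In the $\FF_q$-linear case $\chi(A,B)=\sum_i(-1)^i\dim\Hom(A,B[i])$.

\section{The higher Waldhausen construction}\label{sec:intervals}

\begin{Definition}[\cite{Dy2,DJW}]
Let $S(T)$ be the stable $\infty$-category of functors $x$ from the poset of tuples $\sigma=(\sigma_0\leq\dots\leq\sigma_k)$ in $T$ to $\D$ such that:
\begin{itemize}
\item $x(\sigma)=0$ if $\sigma$ has a repeated entry;
\item for $\rho_0\leq\dots\leq\rho_{k+1}$, the $(k+1)$-cube formed by the objects $x(c_0,\dots,c_k)$ with $c_j\in\{\rho_j,\rho_{j+1}\}$ has zero total cofiber.
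\end{itemize}
\end{Definition}

Evaluation at $(0,\dots,k)$ identifies $S([k])$ with $\D$, the inverse being extension by zero. A monotone map $\alpha$ induces an exact functor $\alpha^*$, and an inequality $\alpha\leq\beta$ induces $\alpha^*\to\beta^*$, compatibly with all compositions. This gives:

\begin{Fact}\label{fact:adj}
Let $\pi:T\to T'$ be monotone with a section $\delta$. If $\delta\pi\leq\mathrm{id}$ (resp.\ $\delta\pi\geq\mathrm{id}$), then $\pi^*$ is a fully faithful left (resp.\ right) adjoint of $\delta^*$.
\end{Fact}

\subsection{Interval objects}

\begin{Definition}
A \emph{$k$-interval} in $T$ is a sequence $J=[a_1,b_1|\dots|a_k,b_k]$ with $a_1\leq b_1\leq a_2\leq\dots\leq b_k$. The pairs $[a_j,b_j]$ are its \emph{slots}, and a \emph{gap} is an index with $b_{j-1}<a_j$. We call $J$ \emph{proper} if $a_j<b_j$ for all $j$, and \emph{elementary} if $b_j=a_j^+$ for all $j$. For $x\in S(T)$ and $e\leq a_1$ put
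\[
x[J]=\tcof_{c_j\in\{a_j,b_j\}}x(e,c_1,\dots,c_k).
\]
\end{Definition}

\begin{Lemma}\label{lem:intervals}
\begin{enumerate}
\item $x[J]$ does not depend on $e$. In particular $(\alpha^*x)[J]\simeq x[\alpha J]$.
\item $x[J]=0$ unless $J$ is proper. In each slot there are cofiber sequences
\[
x[\dots|a,b|\dots]\to x[\dots|a,c|\dots]\to x[\dots|b,c|\dots],
\]
natural in all entries.
\item $x(\sigma)\simeq x[J_\sigma]$ naturally in $\sigma$, where $J_\sigma=[\sigma_0,\sigma_1|\sigma_1,\sigma_2|\dots|\sigma_{k-1},\sigma_k]$.
\item For $e'\geq b_k$ we have $x[J]\simeq\tfib_{c_j\in\{a_j,b_j\}}x(c_1,\dots,c_k,e')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For fixed $e$, part (2) holds because an identity has zero cofiber and the cofibers of two composable maps and of their composite form a cofiber sequence.

(1) For $e\leq e''\leq a_1$, the cofiber of the comparison map is the total cofiber of the cube with the $k+1$ slots $[e,e''],[a_1,b_1],\dots,[a_k,b_k]$. Such total cofibers also satisfy (2). If there are no gaps, the total cofiber vanishes by definition. Otherwise let $[a,b]$ be the slot after the first gap, and let $f<a$ be the end of the previous slot. By (2) it is enough to treat the cubes with $[f,a]$ and $[f,b]$ in place of $[a,b]$. Their first gap, if any, lies further to the right, so we conclude by induction.

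(3) Take $e=\sigma_0$. Every vertex of the cube except the last has a repeated entry.

(4) By (3), $x(c_1,\dots,c_k,e')\simeq x[c_1,c_2|\dots|c_k,e']$. By (2), the fiber in the direction $c_1$ is $x[a_1,b_1|c_2,c_3|\dots|c_k,e']$. Now $c_2$ occurs only as the left end of the second slot, and we continue in the same way.
\end{proof}

By subdividing slots, every $x[J]$ is an iterated extension of objects $x[J']$ with $J'$ elementary. In particular $x=0$ if all of these vanish.

\begin{Example}[$k=2$]
A diagram $x\in S([3])$ with values in an abelian category is an exact sequence $0\to x(012)\to x(013)\to x(023)\to x(123)\to0$, and $x[0,1|2,3]$ is the image of its middle map.
\end{Example}

\subsection{Degenerate simplices}

For an elementary $J$ define $\pi_J:T\to[k]$ by $\pi_J(t)=\#\{j:b_j\leq t\}$. For $Z\in\D\simeq S([k])$ put $\varepsilon_JZ=\pi_J^*Z$. By Lemma \ref{lem:intervals}, $(\varepsilon_JZ)[J]\simeq Z$, and $(\varepsilon_JZ)[J']=0$ for every other elementary $J'$. By Fact \ref{fact:adj},
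\begin{equation}\label{eq:eps}
\map(\varepsilon_JZ,x)\simeq\map\bigl(Z,x(\min T,b_1,\dots,b_k)\bigr).
\end{equation}

\section{The odd Segal maps}

\subsection{Higher Segal conditions}

A subset $V\subset T$ is \emph{gapped} if no two of its elements are neighbours. We use the following cubical form of the Segal conditions.

\begin{Fact}[\cite{Wal}; see {\cite[\S3]{HL}}]\label{fact:Walde}
For a simplicial space $Y$ and a gapped $V\subset[n]$ consider the map $Y([n])\to\lim_{\emptyset\neq I\subset V}Y([n]\setminus I)$. Then $Y$ is
\begin{itemize}
\item lower $(2k-1)$-Segal iff this is an equivalence whenever $|V|=k+1$;
\item $2k$-Segal iff it is so whenever $|V|=k+1$ and $\{0,n\}\not\subset V$;
\item upper $(2k-1)$-Segal iff it is so whenever $|V|=k$ and $0,n\notin V$.
\end{itemize}
\end{Fact}

For $n=2k$ the facets of $K_l$ are those omitting an even vertex, and the facets of $K_u$ are those omitting an odd vertex. So the even and the odd vertices give the two legs of \eqref{eq:assoc}.

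For a gapped $V\subset T$ let
\[
\Phi_V:S(T)\to S_V(T):=\lim_{\emptyset\neq I\subset V}S(T\setminus I)
\]
be the restriction functor. For $I\subset V$ let $l_I$ (resp.\ $r_I$) be the self-map of $T$ which sends each $v\in I$ to $v^-$ (resp.\ $v^+$) and fixes the other elements. The next lemma is proved in Appendix \ref{app:adjoints}.

\begin{Lemma}\label{lem:adjoints}
\begin{enumerate}
\item If $\min T\notin V$, then $\Phi_V$ has a fully faithful left adjoint $L$, and $\cofib(L\Phi_Vx\to x)\simeq\tcof_{I\subset V}l_I^*x$.
\item If $\max T\notin V$, then $\Phi_V$ has a fully faithful right adjoint $R$, and $\fib(x\to R\Phi_Vx)\simeq\tfib_{I\subset V}r_I^*x$.
\item Let $V=\{v_1<\dots<v_k\}$ with $\min T\notin V$. Then $\ev(x)=x(\min T,v_1,\dots,v_k)$ restricts to an equivalence $\ker\Phi_V\to\D$. Its inverse is $\kappa Z=\tcof_{I\subset V}l_I^*\varepsilon_JZ$, where $J=[v_1^-,v_1|\dots|v_k^-,v_k]$.
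\item If $|V|=k+1$, then $\Phi_V$ is conservative. It is an equivalence if $V$ misses an end of $T$.
\end{enumerate}
\end{Lemma}

\subsection{The upper map}

Let $V=\{v_1<\dots<v_k\}$ be gapped and contain neither end of $T$. Put
\begin{equation}\label{eq:MNupper}
M=x[v_1^-,v_1|\dots|v_k^-,v_k],\qquad N=x[v_1,v_1^+|\dots|v_k,v_k^+].
\end{equation}

\begin{Proposition}\label{prop:upper}
For $y\in S_V(T)$ there is an object $C(y)\in\D$ such that the fiber of $\Phi_V$ over $y$ is equivalent to $\D_{/C(y)}$. A diagram $x$ in the fiber corresponds to a cofiber sequence
\[
M[k-1]\to C(y)\to N .
\]
\end{Proposition}

\begin{proof}
Let $Q(x)=\cofib(L\Phi_Vx\to x)$, the left adjoint to the inclusion of $\ker\Phi_V$. The fiber over $y$ is the $\infty$-category of maps $x\to Ry$ inverted by $\Phi_V$. Send such a map to $Q(x)\to Q(Ry)$. This is an equivalence onto $(\ker\Phi_V)_{/Q(Ry)}$, with inverse given by pullback along $Ry\to Q(Ry)$. Indeed, $x\to Q(x)$ and $Ry\to Q(Ry)$ have the same fiber $Ly$, so $x$ is the pullback. Conversely, the pullback $x$ of a map $Q'\to Q(Ry)$ sits in a cofiber sequence $Ly\to x\to Q'$, so $Q(x)\simeq Q'$.

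Now apply $\ev$ and Lemma \ref{lem:adjoints}. We have $\ev Q(x)\simeq M$. The fiber of $Q(x)\to Q(Ry)$ is $\fib(x\to Ry)$, and
\[
\ev\fib(x\to Ry)\simeq\tfib_{c_j\in\{v_j,v_j^+\}}x(\min T,c_1,\dots,c_k)\simeq N[-k].
\]
So we may take $C(y)=\ev Q(Ry)[k-1]$.
\end{proof}

\subsection{The lower map}

Let $V=\{v_0<\dots<v_k\}$ be gapped and contain both ends of $T$. Put
\begin{equation}\label{eq:MNlower}
M(x)=x[v_0,v_0^+|\dots|v_{k-1},v_{k-1}^+],\qquad N(x)=x[v_1^-,v_1|\dots|v_k^-,v_k].
\end{equation}
These are computed on $T\setminus v_k$ and $T\setminus v_0$, so they make sense for $y\in S_V(T)$. For $T=[2k]$ the objects \eqref{eq:MNlower} for the even vertices agree with the objects \eqref{eq:MNupper} for the odd vertices.

\begin{Proposition}\label{prop:lower}
\begin{enumerate}
\item For $x,x'\in S(T)$ there is a fiber sequence
\[
\map(N(x),M(x'))\to\map(x,x')\to\map(\Phi_Vx,\Phi_Vx').
\]
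\item For $y\in S_V(T)$ there is a class $\ob(y)\in\Hom(N(y),M(y)[2])$ such that the fiber of $S(T)^\simeq\to S_V(T)^\simeq$ over $y$ is empty if $\ob(y)\neq0$, and is equivalent to $\Map(N(y),M(y)[1])$ otherwise.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $V'=V\setminus v_0$, $V^\circ=V'\setminus v_k$ and $T'=T\setminus v_0$, and let $d:S(T)\to S(T')$ be the restriction. Splitting the punctured cube in the direction $v_0$ gives
\begin{equation}\label{eq:split}
S_V(T)\simeq S_{V'}(T)\times_{S_{V'}(T')}S(T').
\end{equation}
Lemma \ref{lem:adjoints}(1),(3) applies to $V'$ both in $T$ and in $T'$. It gives a semiorthogonal decomposition of $S(T)$ with cofiber sequences
\begin{equation}\label{eq:sod}
L\Phi_{V'}x\to x\to\kappa N(x),
\end{equation}
and a similar one of $S(T')$. The functor $d$ commutes with $l_I^*$ for $I\subset V'$, and with $N$. Hence it respects these decompositions and restricts to an equivalence of the two kernels.

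We claim that for $Z\in\D$ and $x'\in S(T)$,
\begin{equation}\label{eq:key}
\fib\bigl(\map(\kappa Z,x')\to\map(d\kappa Z,dx')\bigr)\simeq\map(Z,M(x')).
\end{equation}
By Fact \ref{fact:adj}, the left side is $\map(\kappa Z,\fib(x'\to r_{v_0}^*x'))$. Since $\kappa Z\in\ker\Phi_{V^\circ}$, Lemma \ref{lem:adjoints}(2) lets us replace the target by
\[
x''=\tfib_{I\subset V\setminus v_k}r_I^*x'\ \in\ \ker\Phi_{V^\circ}.
\]
Now $\map(\kappa Z,x'')$ is the total fiber of the spectra $\map(l_I^*\varepsilon_JZ,x'')$ for $I\subset V'$. If $I$ meets $V^\circ$, this spectrum vanishes by Fact \ref{fact:adj}. If $v_k\in I$, then $\pi_Jl_I$ is not surjective, so $l_I^*\varepsilon_JZ=0$. Only $I=\emptyset$ remains, and by \eqref{eq:eps} it gives $\map(Z,x''(v_0,\dots,v_k))$. Finally $x''(v_0,\dots,v_k)\simeq M(x')$ by Lemma \ref{lem:intervals}(4). This proves \eqref{eq:key}.

(1) By \eqref{eq:sod}, the fiber of $\map(x,x')\to\map(\Phi_{V'}x,\Phi_{V'}x')$ is $\map(\kappa N(x),x')$, and likewise on $T'$. Now use \eqref{eq:split} and \eqref{eq:key}.

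(2) By \eqref{eq:sod}, the space $S(T)^\simeq$ is the space of triples consisting of $u\in S_{V'}(T)$, $Z\in\D$ and a map $\kappa Z\to Lu[1]$. The same holds for $T'$. Write $y=(u,y')$ as in \eqref{eq:split}, and put $Z=N(y)$. The fiber over $y$ is then the fiber of
\[
\Map(\kappa Z,Lu[1])\to\Map(d\kappa Z,dLu[1])
\]
over the point defined by $y'$. This map underlies a map of spectra, whose fiber is $\map(Z,M(y)[1])$ by \eqref{eq:key}. Let $\ob(y)$ be the image of the point under the boundary homomorphism.
\end{proof}

The obstruction does not vanish in general. Let $T=[2k]$, let $V$ be the set of even vertices, and put
\begin{gather*}
J_0=[1,2|3,4|\dots|2k-1,2k],\qquad J_1=[0,1|3,4|\dots|2k-1,2k],\\
J_2=[0,1|2,3|\dots|2k-2,2k-1].
\end{gather*}

\begin{Proposition}\label{prop:obstruction}
Let $f:Z_0\to Z_1[1]$ and $g:Z_1\to Z_2[1]$ satisfy $g[1]f\neq0$. Then some iterated extension of the objects $\Phi_V\varepsilon_{J_i}Z_i$ is not in the essential image of $\Phi_V$.
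\end{Proposition}

\begin{proof}
Write $\Phi=\Phi_V$, $\pi_i=\pi_{J_i}$ and $e_i=\varepsilon_{J_i}Z_i$. Since $\pi_0\leq\pi_1\leq\pi_2$, the maps $f,g$ induce $\alpha:e_0\to e_1[1]$ and $\beta:e_1\to e_2[1]$. The value of $\beta[1]\alpha$ at $(0,2,\dots,2k)$ is $g[1]f$, so $\beta[1]\alpha\neq0$.

We check that $\map(\Phi e_0,\Phi e_2)=0$, working on each face $T\setminus I$ with $I\neq\emptyset$. If $\pi_0$ is not surjective there, then $e_0$ restricts to zero. Otherwise let $\delta_j\in\{2j,2j+1\}$ be the least element of its fiber over $j$. By Fact \ref{fact:adj}, the mapping spectrum on this face is $\map(Z_0,e_2(\delta))$. Some $\delta_j$ is odd and $\delta_k=2k$, so for some $j$ we have $\delta_j=2j+1$ and $\delta_{j+1}=2j+2$. These have the same image under $\pi_2$, hence $e_2(\delta)=0$.

Let $m=\fib\beta$. By the above, $\Phi\alpha$ lifts to $\gamma:\Phi e_0\to\Phi m[1]$. Put $y=\fib\gamma$, and suppose that $y\simeq\Phi x$. We use Proposition \ref{prop:lower}(1) three times. Since $N(m)=0$, the map $\Phi m\to y$ lifts to a map $m\to x$. Its cofiber $x'$ satisfies $\Phi e_0\simeq\Phi x'$. Since $M(x')=0$, this equivalence lifts to $e_0\to x'$, which is invertible by Lemma \ref{lem:adjoints}(4). Thus $\gamma$ lifts to a map $e_0\to m[1]$. Since $M(e_1)=0$, its composite with $m[1]\to e_1[1]$ is $\alpha$. Hence $\beta[1]\alpha=0$, a contradiction.
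\end{proof}

\section{Construction of Hall data from torsion pairs}

\subsection{Torsion systems}

A \emph{torsion pair} $(\U,\W)$ in $\D$ \cite{IY} is a pair of full additive subcategories, closed under summands, such that $\Hom(\U,\W)=0$ and every object $C$ fits into a cofiber sequence $U\to C\to W$ with $U\in\U$ and $W\in\W$. Each subcategory is then the orthogonal of the other, so both are closed under extensions. Let $\Dec(C)\subset(\D_{/C})^\simeq$ be the space of such sequences.

\begin{Definition}
A \emph{torsion system} on an ordered set assigns a torsion pair $(\U_\tau,\W_\tau)$ to every strictly increasing $k$-tuple $\tau$, in such a way that
\begin{equation}\label{eq:system}
\U_\tau\cup\U_\tau[1]\subset\U_{\tau'},\qquad\text{equivalently}\qquad \W_{\tau'}\cup\W_{\tau'}[-1]\subset\W_\tau,
\end{equation}
whenever $\tau\leq\tau'$ componentwise and $\tau\neq\tau'$. The \emph{window} of a proper $k$-interval $J$ with left ends $a$ and right ends $b$ is
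\[
E(J)=\U_b[1-k]\cap\W_a .
\]
For a finite subset $T$, let $X(T)\subset S(T)^\simeq$ be the space of diagrams with $x(\sigma)\in E(J_\sigma)$ for all strictly increasing $\sigma$.
\end{Definition}

\begin{Lemma}\label{lem:windows}
For $x\in S(T)$ the following are equivalent: (a) $x\in X(T)$; (b) $x[J]\in E(J)$ for all proper $J$; (c) $x[J]\in E(J)$ for all elementary $J$.
\end{Lemma}

\begin{proof}
Clearly (b) implies (a) and (c). Shrinking a slot shrinks the window, so (c) implies (b) by subdivision.

Assume (a), and let $J$ have its first gap at $j$. Then $x[J]$ is the cofiber of $x[J']\to x[J'']$, where slot $j$ is replaced by $[b_{j-1},a_j]$ in $J'$ and by $[b_{j-1},b_j]$ in $J''$. The right ends satisfy $b'<b=b''$. By descending induction on the first gap and by \eqref{eq:system}, both $x[J'']$ and $x[J'][1]$ lie in $\U_b[1-k]$. Hence so does $x[J]$. Dually, closing the last gap exhibits $x[J]$ as a fiber and shows that $x[J]\in\W_a$.
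\end{proof}

Write $X_V(T)=\lim_{\emptyset\neq I\subset V}X(T\setminus I)$.

\begin{Theorem}\label{thm:fibers}
Let $V\subset T$ be gapped, and let $F_y$ be the fiber of $X(T)\to X_V(T)$ over a point $y$.
\begin{enumerate}
\item If $|V|=k+1$ and $V$ misses an end of $T$, then $F_y$ is contractible.
\item If $|V|=k+1$ and $V$ contains both ends, then $F_y\simeq\Map(N,M[1])$ if $\ob(y)=0$, and $F_y=\emptyset$ otherwise. Moreover $M\in\U_\tau[1-k]$ and $N\in\W_\tau$ for $\tau=(v_0^+,\dots,v_{k-1}^+)$.
\item If $|V|=k$ and $V$ contains neither end, then $F_y\simeq\Dec(C(y))$ for the torsion pair $(\U_V,\W_V)$, with $U=M[k-1]$ and $W=N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $x\in S(T)$ lie over $y$. If an elementary $J$ avoids some $v\in V$, then $x[J]\in E(J)$ by Lemma \ref{lem:windows} for $T\setminus v$. Each slot of an elementary $J$ contains at most one element of $V$. So for $|V|=k+1$ we always have $x\in X(T)$, and (1), (2) follow from Lemma \ref{lem:adjoints}(4) and Proposition \ref{prop:lower}. For the last assertion of (2), note that the right ends of the interval defining $M$ are $\tau$, and the left ends of the one defining $N$ are $\geq\tau$.

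For (3), by Proposition \ref{prop:upper} we must show that $x\in X(T)$ iff $M\in\U_V[1-k]$ and $N\in\W_V$. These conditions are necessary by Lemma \ref{lem:windows}. Assume that they hold. It remains to check the $2^k$ elementary intervals whose $j$-th slot is $[v_j^-,v_j]$ or $[v_j,v_j^+]$ for each $j$. Let $J$ and $J'$ be two of them which differ only in slot $j$, where $J$ has $[v_j^-,v_j]$ and $J'$ has $[v_j,v_j^+]$. There is a cofiber sequence
\[
x[J]\to x[J'']\to x[J'],
\]
where $J''$ has the slot $[v_j^-,v_j^+]$. Since $J''$ avoids $v_j$, we have $x[J'']\in\U_{b'}[1-k]\cap\W_a$. By \eqref{eq:system} it follows that
\[
x[J]\in\U_b[1-k]\ \Rightarrow\ x[J']\in\U_{b'}[1-k],\qquad x[J']\in\W_{a'}\ \Rightarrow\ x[J]\in\W_a .
\]
So the first condition spreads from $M$ to all $2^k$ intervals, and the second from $N$.
\end{proof}

\subsection{The simplicial space of an algebra}

Let $\Lambda$ be a dg algebra with $H^i\Lambda=0$ for $i>0$, for example a ring, and let $\D=\Perf(\Lambda)$. Let $\K^{\geq m}$ (resp.\ $\K^{\leq m}$) be the closure under extensions and summands of the objects $\Lambda[-i]$ with $i\geq m$ (resp.\ $i\leq m$).

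\begin{Fact}[{\cite[Theorems 4.3.2 and 5.3.1]{Bon}}]\label{fact:weight}
The pair $(\K^{\geq m+1},\K^{\leq m})$ is a torsion pair. The category $\K^{\geq0}\cap\K^{\leq0}$ consists of the summands of the modules $\Lambda^n$, and its split Grothendieck group is $K_0(\D)$.
\end{Fact}

For a ring, the decompositions are the brutal truncations of complexes of projectives.

\begin{Construction}\label{cons:X}
For a $k$-tuple of integers put $w(\tau)=-\sum_j\tau_j$. Then
\[
\U_\tau=\K^{\geq w(\tau)+1},\qquad \W_\tau=\K^{\leq w(\tau)}
\]
is a torsion system on $\ZZ$, because $w$ is strictly decreasing. Its windows are $E(J)=\K^{\geq w(b)+k}\cap\K^{\leq w(a)}$. We define a simplicial space by
\[
\X^k(\Lambda)_n=\coprod_{t:[n]\to\ZZ\text{ monotone}}X\bigl(t([n])\bigr),
\]
where $\alpha:[m]\to[n]$ acts by $t\mapsto t\alpha$ and by restriction of diagrams.
\end{Construction}

\begin{Remark}
For integers $\rho_0<\dots<\rho_{k+1}$, the windows of the faces omitting $\rho_0$, $\rho_1$ and $\rho_2$ have $\rho_{k+1}-\rho_2-k+1$ degrees in common. A diagram supported on these three faces is an exact triangle. So every exact triangle of perfect complexes occurs in $\X^k(\Lambda)$, up to a shift.
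\end{Remark}

\section{Higher Segal conditions and Green's formula}

\subsection{Hall numbers and the polygon equation}\label{sec:counting}

Fix a torsion system and a set $T=\{t_0<\dots<t_{2k}\}$. For a subcomplex $K$ of the simplex on $T$, let $X(K)$ be the limit of the spaces $X(T')$ over the faces $T'$ of $K$. Put
\[
\sigma^{\mathrm{ev}}=(t_0,t_2,\dots,t_{2k}),\qquad \tau=(t_1,t_3,\dots,t_{2k-1}).
\]
Then $X(K_l)=X_{\sigma^{\mathrm{ev}}}(T)$ and $X(K_u)=X_\tau(T)$. The intersection $\partial=K_u\cap K_l$ is the boundary of the cyclic polytope. For $b\in X(\partial)$ let $X(K)_b$ be the fiber of $X(K)\to X(\partial)$.

\begin{Lemma}\label{lem:finite}
Suppose that the mapping spaces of $\D$ are $\pi$-finite. Then the map $X(K)\to\prod_\sigma\D^\simeq$ which evaluates on the $k$-simplices of $K$ has $\pi$-finite fibers, and $X(K_u)_b$ is $\pi$-finite.
\end{Lemma}

\begin{proof}
The space of functors on a finite poset with prescribed values is built from mapping spaces by finitely many fibrations, one for each nondegenerate simplex of positive dimension in the nerve. This proves the first claim when $K$ is a simplex. The general case follows by taking a finite limit.

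The only $k$-simplex of $K_u$ outside $\partial$ is $\sigma^{\mathrm{ev}}$. So evaluation at $\sigma^{\mathrm{ev}}$ is a map $X(K_u)_b\to\D^\simeq$ with $\pi$-finite fibers, and the components of $\D^\simeq$ are $\pi$-finite. The simplex $\sigma^{\mathrm{ev}}\cup\{t_1\}$ lies in $K_u$. Its cube shows that the value at $\sigma^{\mathrm{ev}}$ is an iterated extension of a fixed finite list of shifted values of $b$. Hence only finitely many components are hit.
\end{proof}

For a facet $F$ of $T$ and a diagram $c$ on its boundary, define the \emph{Hall number} $g_F(c)=|X(F)_c|$. It is finite by the lemma. Let $K$ be $K_u$ or $K_l$, and let $K'$ be its $(2k-2)$-skeleton. The fibers of $X(K)\to X(K')$ are products of spaces $X(F)_c$. So for a function $f$ on $X(K')$,
\begin{equation}\label{eq:statesum}
\int_{X(K)_b}f=\int_{X(K')_b}f\prod_{F\subset K}g_F .
\end{equation}
The product has $k$ factors for $K_u$ and $k+1$ factors for $K_l$. The classes of $M$ and $N$ in $K_0(\D)$ are alternating sums of classes of values on $k$-simplices of $K_l$. So the weights used below are functions on $X(K_l')$, and \eqref{eq:statesum} turns our formulas into twisted $(2k+1)$-gon equations for the numbers $g_F$.

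\subsection{Main theorem}

\begin{Theorem}\label{thm:Segal}
Let $\Lambda$ be a dg algebra with $H^i\Lambda=0$ for $i>0$. Then $\X^k(\Lambda)$ is $2k$-Segal. It is lower $(2k-1)$-Segal iff $H^i\Lambda=0$ for all $i\leq2-k$. For a nonzero ring this happens iff $k\geq3$.
\end{Theorem}

Now let $\Lambda$ be defined over $\FF_q$, with $H^*\Lambda$ finite-dimensional. Then $\Perf(\Lambda)$ is Krull--Schmidt and has $\pi$-finite mapping spaces. Let $P_1,\dots,P_r$ be the indecomposable summands of $\Lambda$ up to isomorphism, and let $q_i$ be the order of the residue field of $\End(P_i)$. The classes $[P_i]$ identify $K_0(\Perf\Lambda)$ with $\ZZ^r$. Put
\[
\eta=(-1)^{w(\tau)+k}[M]\in\ZZ^r,\qquad \Pi(z)=\prod_{i=1}^r\prod_{j\geq0}(1-z_iq_i^{-j})\in\mathbb R[[z_1,\dots,z_r]].
\]

\begin{Theorem}\label{thm:Green}
Suppose also that $H^i\Lambda=0$ for $i\leq2-k$. For example, $\Lambda$ may be any finite-dimensional $\FF_q$-algebra if $k\geq3$. Then for all integers $t_0<\dots<t_{2k}$ and all $b\in X(\partial)$, the series
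\[
\Pi(z)\int_{X(K_l)_b}z^\eta\,q^{(-1)^k\chi(M,N)}
\]
is a Laurent polynomial, and its value at $z_1=\dots=z_r=1$ is $|X(K_u)_b|$.
\end{Theorem}

One may regard $\Pi(z)z^\eta$ as a weight on $\tau$, which is the only interior $(k-1)$-simplex of either triangulation.

\begin{Example}[$b=0$]
Here $X(K_u)_b$ is a point. The space $X(K_l)_b$ consists of the diagrams $\kappa M$, where $M$ is a fixed shift of $P=\bigoplus P_i^{p_i}$ and $N=M[k]$. For an algebra the theorem reads
\[
\Pi(z)\sum_pz^p\,\frac{|\End P|}{|\Aut P|}=1,
\]
which is Euler's identity for the $q$-exponential.
\end{Example}

\subsubsection{Proof of Theorem \ref{thm:Segal}}

Let $V\subset[n]$ be gapped with $|V|=k+1$. A monotone map $t:[n]\to\ZZ$ is glued uniquely from its restrictions to the faces $[n]\setminus v$, since each pair of neighbours lies in one of them. So in Fact \ref{fact:Walde} we may fix $t$, and consider the cube $I\mapsto X(t([n]\setminus I))$. If some $v\in V$ has the same label as one of its neighbours, this cube is constant in the direction $v$, hence a pullback cube. Otherwise $t(V)$ is a gapped subset of $t([n])$, it contains both ends only if $V$ does, and the cube is the one of Theorem \ref{thm:fibers}. Part (1) of that theorem shows that $\X^k(\Lambda)$ is $2k$-Segal.

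Assume that $H^i\Lambda=0$ for $i\leq2-k$. In Theorem \ref{thm:fibers}(2) we have $N\in\K^{\leq w}$ and $M\in\K^{\geq w+k}$ for some $w$. For $i\leq w$, $j\geq w+k$ and $s\leq2$,
\[
\Hom(\Lambda[-i],\Lambda[-j][s])=H^{i-j+s}\Lambda=0 .
\]
Hence $\Hom(N,M[s])=0$ for all $s\leq2$. So the obstruction vanishes and $\Map(N,M[1])$ is contractible, and $\X^k(\Lambda)$ is lower $(2k-1)$-Segal.

Conversely, assume the lower Segal condition. Take $T=\{0,\dots,2k\}$ and $w=w(\tau)$. By Theorem \ref{thm:fibers}(3), the sequence $\Lambda[-w-1]\to0\to\Lambda[-w]$ defines a point of $X(T)$ with $M=\Lambda[-w-k]$ and $N=\Lambda[-w]$. The space $\Map(N,M[1])$ must be contractible, so $H^i\Lambda=0$ for $i\leq1-k$. Next, the objects
\[
Z_0=\Lambda[-w],\qquad Z_1=\Lambda[-w-1],\qquad Z_2=\Lambda[-w-k]
\]
lie in the windows of $J_0,J_1,J_2$. So $\varepsilon_{J_i}Z_i\in X(T)$ by Lemma \ref{lem:windows}, and iterated extensions of their restrictions lie in $X(K_l)$. Proposition \ref{prop:obstruction} with $f=\mathrm{id}$ now shows that $\Hom(Z_1,Z_2[1])=H^{2-k}\Lambda$ vanishes. \qed

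\subsubsection{Proof of Theorem \ref{thm:Green}}

For $p\in\mathbb N^r$ put $P^p=\bigoplus P_i^{p_i}$ and
\[
\varphi(p)=\frac{|\End P^p|}{|\Aut P^p|}=\prod_{i=1}^r\prod_{j=1}^{p_i}(1-q_i^{-j})^{-1},
\]
where $\End$ and $\Aut$ are taken in the homotopy category. Euler's identity says that $\sum_p\varphi(p)z^p=\Pi(z)^{-1}$.

\begin{Lemma}\label{lem:count}
Let $C\in\Perf(\Lambda)$, and consider the torsion pair $(\K^{\geq w+1},\K^{\leq w})$. There is an object $U_0$ such that the components of $\Dec(C)$ are indexed by $p\in\mathbb N^r$, with $U\simeq U_0\oplus P^p[-w-1]$. The component of $U\to C\to W$ has cardinality $\varphi(p)\,q^{-\chi(U,W[-1])}$.
\end{Lemma}

\begin{proof}
Since $\Hom(\K^{\geq w+1},W)=0$, the map $f:U\to C$ is a right $\K^{\geq w+1}$-approximation. In a Krull--Schmidt category it has the form $(f_0,0):U_0\oplus P\to C$, where $f_0$ is the right minimal approximation, which is unique up to isomorphism over $C$. Then $W\simeq W_0\oplus P[1]$ with $W_0=\cofib f_0$. So $W_0\in\K^{\leq w}$, and the possible $P$ are exactly the objects of $\K^{\geq w+1}\cap\K^{\leq w+1}$. By Fact \ref{fact:weight} these are the $P^p[-w-1]$.

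The endomorphism space of $f$ in $\D_{/C}$ is the fiber of $\Map(U,U)\to\Map(U,C)$ over $f$. Translation by the identity identifies it with $\Map(U,W[-1])$. Since $\Hom(U,W[j])=0$ for $j\geq0$, this space has cardinality $q^{\chi(U,W[-1])}$. All its components have the same cardinality.

The component of $g:U\to W[-1]$ consists of automorphisms iff $1+\delta g$ is invertible, where $\delta:W[-1]\to U$ is the connecting map. We have $\delta=\delta_0\oplus\mathrm{id}_P$. The map $\delta_0$ lies in the radical, because $f_0(1+\delta_0g')=f_0$ for every $g'$ and $f_0$ is right minimal. So modulo the radical $1+\delta g$ is triangular, with diagonal entries $1$ and $1+g_P$, where $g_P:P\to P$ is a matrix entry of $g$. The proportion of invertible components is therefore $1/\varphi(p)$. Thus the automorphism space of $f$ has cardinality $q^{\chi(U,W[-1])}/\varphi(p)$, and its classifying space has the inverse cardinality.
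\end{proof}

We can now finish the proof. By Theorem \ref{thm:Segal}, $X(T)_b\to X(K_l)_b$ is an equivalence. We integrate along $X(T)_b\to X(K_u)_b$. By Theorem \ref{thm:fibers}(3), its fiber over $y$ is $\Dec(C(y))$ with $w=w(\tau)$, $U=M[k-1]$ and $W=N$. In these terms
\[
\chi(U,W[-1])=(-1)^k\chi(M,N),\qquad \eta=(-1)^{w+1}[U]=\eta_0(y)+p,
\]
where $\eta_0(y)=(-1)^{w+1}[U_0]$. By Lemma \ref{lem:count}, the integral of $z^\eta q^{(-1)^k\chi(M,N)}$ over this fiber is $z^{\eta_0(y)}\sum_p\varphi(p)z^p=z^{\eta_0(y)}/\Pi(z)$. Therefore
\[
\Pi(z)\int_{X(K_l)_b}z^\eta q^{(-1)^k\chi(M,N)}=\int_{X(K_u)_b}z^{\eta_0}.
\]
The right side is a finite sum by Lemma \ref{lem:finite}, and its value at $z=1$ is $|X(K_u)_b|$. \qed

\subsection{The case of a $t$-structure}

A $t$-structure gives the constant torsion system $(\D^{\leq-1},\D^{\geq0})$. All its windows are $\D^{[0,k-2]}$. So $[n]\mapsto X([n])$ is a simplicial space, the $k$-dimensional Waldhausen construction of $\D^{[0,k-2]}$, and no labels are needed.

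\begin{Theorem}\label{thm:t}
\begin{enumerate}
\item This simplicial space is upper $(2k-1)$-Segal.
\item Let $\D=D^b(\A)$ for an abelian category $\A\neq0$. The lower $(2k-1)$-Segal maps of Fact \ref{fact:Walde} are all surjective on $\pi_0$ iff $\hd\A+k\leq3$.
\item If $\hd\A+k\leq3$ and $\A$ is $\FF_q$-linear with finite $\Hom$ and $\Ext^1$ groups, then for all $b\in X(\partial)$
\[
|X(K_u)_b|=\int_{X(K_l)_b}q^{-\chi(N,M)} .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
For a $t$-structure every space $\Dec(C)$ is contractible, so (1) follows from Theorem \ref{thm:fibers}(3).

For $M,N\in\D^{[0,k-2]}$ and $s\geq2$, the group $\Hom(N,M[s])$ is built from groups $\Ext^j_\A$ with $j\geq4-k$. So it vanishes if $\hd\A+k\leq3$. Then $\ob=0$, which gives surjectivity. Under the hypotheses of (3) we also get $|\Map(N,M[1])|=q^{-\chi(N,M)}$. Integrating along $X(K_u)_b\simeq X(T)_b\to X(K_l)_b$ proves (3).

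If $\hd\A+k>3$, we apply Proposition \ref{prop:obstruction} with $Z_i\in\D^{[0,k-2]}$. For $k=2$, write a nonzero class in $\Ext^2_\A$ as a Yoneda product. For $k=3$, choose $0\neq g\in\Ext^1(A,A')$ and take $(Z_0,Z_1,Z_2)=(A,A[-1],A'[-1])$ and $f=\mathrm{id}$. For $k\geq4$, take $(A,A[-1],A[-2])$ with $A\neq0$ and both maps the identity.
\end{proof}

\begin{Example}[$k=2$]
Let $\A$ be hereditary. Choose $b$ with $x(012)=x(234)=0$, and write $A',A'',B',B''$ for its values at $014,124,023,034$. A point of $X(K_u)_b$ is a pair of short exact sequences $A'\to E\to A''$ and $B'\to E\to B''$. A point of $X(K_l)_b$ consists of four short exact sequences
\[
M\to A'\to Q,\qquad P\to A''\to N,\qquad M\to B'\to P,\qquad Q\to B''\to N,
\]
where $M=x(013)$, $P=x(123)$, $N=x(134)$ and $Q=x[0,1|3,4]$. Let $a_Y=|\Aut Y|$, and let $F^E_{YZ}$ be the number of subobjects of $E$ isomorphic to $Z$ with quotient isomorphic to $Y$. Then Theorem \ref{thm:t}(3) reads
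\begin{multline*}
a_{A'}a_{A''}a_{B'}a_{B''}\sum_E\frac{F^E_{A''A'}F^E_{B''B'}}{a_E}\\
=\sum_{M,N,P,Q}q^{-\chi(N,M)}F^{A'}_{QM}F^{A''}_{NP}F^{B'}_{PM}F^{B''}_{NQ}\,a_Ma_Na_Pa_Q ,
\end{multline*}
which is Green's formula.
\end{Example}

\begin{Example}[$k=3$]
For semisimple $\A$, Theorem \ref{thm:t}(3) is a twisted heptagon equation for two-term complexes, in which all sums are finite.
\end{Example}

\appendix
\section{Adjoints of the Segal maps}\label{app:adjoints}

\begin{proof}[Proof of Lemma \ref{lem:adjoints}]
(1) Since $V$ is gapped, $l_I$ factors through a retraction $\lambda_I:T\to T\setminus I$. By Fact \ref{fact:adj}, $\lambda_I^*$ is a fully faithful left adjoint of the restriction. When the components of a functor into a limit of $\infty$-categories have left adjoints, the colimit of these adjoints, if it exists, is a left adjoint of the functor \cite{HY}. So $\Phi_V$ has the left adjoint
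\[
Ly=\operatorname*{colim}_{\emptyset\neq I\subset V}\lambda_I^*y_I ,
\]
where the subsets are ordered by reverse inclusion.

Fix $v\in V$. For $v\notin I$, the transition map from $I\cup v$ to $I$ is the natural map $l_v^*\lambda_I^*y_I\to\lambda_I^*y_I$, which becomes invertible on $T\setminus v$. The map $I\mapsto I\cup v$ to the poset of subsets containing $v$ is a right adjoint, hence cofinal, and that poset has the final object $\{v\}$. So the unit $y_v\to(Ly)|_{T\setminus v}$ is an equivalence for every $v$, and $L$ is fully faithful. For $y=\Phi_Vx$ we have $\lambda_I^*y_I=l_I^*x$, which gives the formula for the cofiber.

(2) This is dual to (1).

(3) By \eqref{eq:eps} and (1), $\kappa$ is left adjoint to $\ev:\ker\Phi_V\to\D$. Its unit is the map from the last vertex to the total cofiber of the cube defining $(\varepsilon_JZ)[J]$ with $e=\min T$. The other vertices of this cube vanish, so the unit is an equivalence. It remains to see that $\ev$ is conservative on the kernel. If $x\in\ker\Phi_V$, then $x(\min T,c_1,\dots,c_k)=0$ unless every $v_j$ occurs among the $c_i$, that is, unless $c=(v_1,\dots,v_k)$. So $\ev(x)=0$ implies $x[J']=0$ for all $J'$, and hence $x=0$.

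(4) An elementary $k$-interval meets at most $k$ elements of a gapped set. So if $\Phi_Vx=0$, then $x[J]=0$ for all elementary $J$, and $x=0$. As $\Phi_V$ is exact, it is conservative. If $V$ misses an end of $T$, then $\Phi_V$ also has a fully faithful adjoint by (1) or (2), so it is an equivalence.
\end{proof}

\end{document}
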